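\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Global controllability of BBM]{An elementary proof of the global controllability of the Benjamin-Bona-Mahony equation with a moving control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Benjamin-Bona-Mahony equation; Moving control; Exact controllability; Goursat problem}

\begin{abstract}
Rosier and Zhang proved that the Benjamin-Bona-Mahony (BBM) equation on the torus, with a control whose support travels at constant speed, is globally exactly controllable in $H^s(\T)$ for every $s\ge 1$. We give a short constructive proof, based on the Cauchy-Lipschitz theorem and the conservation of the $H^1$ norm. It yields an explicit control time, which depends only on the speed of the control and on the $H^1$ norms of the data.
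\end{abstract}

\maketitle

\section{Introduction}
The Benjamin-Bona-Mahony (BBM) equation
\begin{equation}\label{A1}
u_t-u_{txx}+u_x+uu_x=0
\end{equation}
is a classical model for long water waves \cite{BBM}. We study it for real-valued $u$ on the torus $\T=\R/(2\pi\Z)$.

A control confined to a fixed subinterval does not make the linearized equation exactly controllable (see \cite{Micu,RZ}). Rosier and Zhang \cite{RZ} discovered that the obstruction disappears when the control moves. They considered the system
\begin{align}
&u_t-u_{txx}+u_x+uu_x=a(x+ct)h(x,t),\qquad x\in\T,\ t\in(0,T),\label{A2}\\
&u(x,0)=u_0(x),\label{A3}
\end{align}
with $c\ne0$, and their main result \cite[Theorem 1.1]{RZ} is its exact controllability in large time, for data of any size. Their proof combines a local result, obtained from a moment problem and a fixed point, with the semiglobal exponential stability of a damped equation. That stability comes from a compactness-uniqueness argument, whose unique continuation step requires two Carleman estimates.

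Later, Chaves-Silva and Souza \cite{CS} used Carleman estimates to treat linear BBM equations with variable coefficients and moving controls in any dimension. Recently, Capistrano-Filho, Gonzalez Martinez and Nascimento \cite{CGN} reproved the linear and small data results of \cite{RZ} in $H^1(\T)$, with a weaker condition on the control time. For large data they refer to \cite{RZ}, and we know of no other proof in that case.

Our aim is to give a direct proof of the theorem of Rosier and Zhang, in the following slightly stronger form.

\begin{theorem}\label{main}
Let $a\in C^\infty(\T)$ be not identically zero, and let $c\in\R\setminus\{0\}$, $s\ge1$ and $R>0$. Set
\begin{equation}\label{A4}
\tau=\frac{4\pi}{|c|},\qquad \delta=e^{-(R+2)\tau\sinh(6\pi)},\qquad N=\Big\lceil\frac R\delta\Big\rceil,\qquad T=2N\tau .
\end{equation}
Whenever $u_0,u_T\in H^s(\T)$ satisfy
\[
\|u_0\|_{H^1}\le R,\qquad \|u_T\|_{H^1}\le R,
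\]
there is a control $h\in L^2(0,T;H^{s-2}(\T))$ for which \eqref{A2}-\eqref{A3} has a unique solution $u\in C([0,T];H^s(\T))$, and this solution satisfies $u(\cdot,T)=u_T$.
\end{theorem}

Since $T>2\pi/|c|$ and $\|\cdot\|_{H^1}\le\|\cdot\|_{H^s}$, this contains \cite[Theorem 1.1]{RZ}. The time $T$ is very large, but it is independent of $s$ and $a$. The stabilization and unique continuation theorems of \cite{RZ} are neither used nor recovered here.

The idea is to build the trajectory first and to read off the control afterwards. Once $\T$ is unrolled, the uncontrolled region lies in an oblique strip $|x+ct|<\ell$, and all we need is a solution of \eqref{A1} in that strip, with no boundary condition. We may therefore invert $1-\partial_x^2$ with a Volterra kernel instead of the periodic one. This allows us to perturb any free solution at the top of the strip without changing it at the bottom, and so to reach, in time $\tau$, every state within distance $\delta$ of its endpoint. As the free flow conserves the $H^1$ norm, $N$ such steps lead from $u_0$ to $0$, and $N$ more lead from $0$ to $u_T$.

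These ideas have classical antecedents. Controls were obtained from a direct construction of the trajectory by Cirin\`a \cite{Cirina}, Littman \cite{Littman}, and Li and Rao \cite{LR}, among others. Our perturbation solves a Goursat problem, of a type studied for pseudoparabolic equations in \cite{Colton,Kondrashkov}. Chaining local results is the well-known staircase argument (see e.g. \cite{PZ}), and using the control to decrease a conserved quantity is in the spirit of Jurdjevic and Quinn \cite{JQ}. No result from these papers is needed below.

Section \ref{sec:WP} deals with the free flow and Section \ref{sec:Goursat} with the Goursat problem. Theorem \ref{main} is proved in Section \ref{sec:control}.

\section{Wellposedness and conservation of the $H^1$ norm}\label{sec:WP}
From now on $a,c,s,R$ are fixed, $\tau,\delta,N,T$ are given by \eqref{A4}, and
\[
f(u)=u+\frac{u^2}{2}.
\]
Functions on $\T$ are identified with $2\pi$-periodic functions on $\R$, and $H^\sigma(\T)$ is normed by $\|u\|_{H^\sigma}=\|(1-\partial_x^2)^{\sigma/2}u\|_{L^2(\T)}$. Recall that $H^\sigma$ is an algebra for $\sigma\ge1$, both on $\T$ and on an interval. Since $\sum_{k\in\Z}(1+k^2)^{-1}<2\pi$, the Cauchy-Schwarz inequality applied to the Fourier series gives
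\begin{equation}\label{B1}
\|u\|_{L^\infty}\le\|u\|_{H^1},\qquad u\in H^1(\T).
\end{equation}

The next result is standard (see \cite{BBM,Roumegoux}). We prove it for completeness.

\begin{proposition}\label{flow}
For every $v_0\in H^s(\T)$, equation \eqref{A1} has a unique solution $v\in C^1(\R;H^s(\T))$ with $v(0)=v_0$, and $\|v(t)\|_{H^1}=\|v_0\|_{H^1}$ for all $t\in\R$. Moreover, for given $u_0$ and $h$, the system \eqref{A2}-\eqref{A3} has at most one solution in $C([0,T];H^1(\T))$.
\end{proposition}

\begin{proof}
The operator $A=-(1-\partial_x^2)^{-1}\partial_x$ is bounded from $H^\sigma(\T)$ to $H^{\sigma+1}(\T)$, and \eqref{A1} reads $v_t=Af(v)$. This vector field is Lipschitz on bounded subsets of $H^1(\T)$, so there is a unique maximal solution in that space. It is global because
\[
\frac12\frac{d}{dt}\|v\|_{H^1}^2=-\int_\T v\,[f(v)]_x\,dx=\int_\T f(v)v_x\,dx=0.
\]
If $v\in C(\R;H^\sigma(\T))$ with $1\le\sigma\le s$, the formula $v(t)=v_0+\int_0^tAf(v(t'))\,dt'$ shows that $v\in C^1(\R;H^{\min(\sigma+1,s)}(\T))$. After finitely many iterations, $v\in C^1(\R;H^s(\T))$.

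Finally, two solutions $u,\tilde u$ of \eqref{A2}-\eqref{A3} satisfy $(u-\tilde u)_t=A[f(u)-f(\tilde u)]$, so they coincide by Gronwall's lemma in $H^1(\T)$.
\end{proof}

We denote by $S$ the map $v_0\mapsto v(\tau)$. By Proposition \ref{flow}, it is a bijection of $H^s(\T)$ which preserves the $H^1$ norm.

\section{A Goursat problem for BBM}\label{sec:Goursat}
Let $I=(-6\pi,6\pi)$ and $J=[-2\pi,2\pi]$. In this section we show that a solution $v$ of \eqref{A1} on $I$ can be modified at time $\tau$ outside $J$, while remaining unchanged on $J$ at all times.

\begin{lemma}\label{goursat}
Let $v\in C([0,\tau];H^s(I))$ satisfy $|v|\le R$. Let $z_\tau\in H^s(I)$ vanish on $J$ and satisfy $|z_\tau|\le\delta$. Then there exists $z\in C^1([0,\tau];H^s(I))$ such that $z(\tau)=z_\tau$ and, for all $t\in[0,\tau]$,
\begin{align}
z_t-z_{txx}+[f(v+z)-f(v)]_x&=0\qquad\text{in }\mathcal D'(I),\label{C1}\\
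z&=0\qquad\text{on }J.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
Consider the Volterra operator
\[
(Kg)(x)=\int_0^x\cosh(x-y)g(y)\,dy
=\frac{e^x}{2}\int_0^xe^{-y}g(y)\,dy+\frac{e^{-x}}{2}\int_0^xe^{y}g(y)\,dy,\qquad x\in I.
\]
By the second expression, $K$ is bounded from $H^\sigma(I)$ to $H^{\sigma+1}(I)$ for all $\sigma\ge0$. Differentiating twice, we find
\[
Kg-(Kg)_{xx}+g_x=0.
\]
As $f(v+z)-f(v)=(1+v+z/2)z$, equation \eqref{C1} will hold if $z$ solves
\begin{equation}\label{C3}
z_t=K\big[(1+v+z/2)z\big],\qquad z(\tau)=z_\tau.
\end{equation}

We view \eqref{C3} as a backward ODE in the Banach space
\[
E=\{z\in C(\overline I);\ z=0\text{ on }J\},
\]
with the sup norm. Since $J$ is an interval containing $0$, the operator $K$ maps $E$ into itself, with norm at most $\sinh(6\pi)$. The right-hand side of \eqref{C3} is thus a continuous map from $[0,\tau]\times E$ to $E$, Lipschitz in $z$ on bounded sets. Let $z$ be the maximal solution. On any interval $[t,\tau]$ where $\|z\|_E\le2$, we have
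\[
\|z_t\|_E\le(R+2)\sinh(6\pi)\|z\|_E,
\]
so that, by Gronwall's lemma and \eqref{A4},
\[
\|z(t)\|_E\le e^{(R+2)\tau\sinh(6\pi)}\delta=1.
\]
Hence $\|z(t)\|_E$ never reaches $2$, and $z$ is defined on all of $[0,\tau]$. It satisfies \eqref{C2} by the definition of $E$.

For the regularity, write
\[
z(t)=z_\tau-\int_t^\tau Kg(t')\,dt',\qquad g=(1+v+z/2)z.
\]
Since $g\in C([0,\tau];L^2(I))$, we get $z\in C^1([0,\tau];H^1(I))$. If $z\in C([0,\tau];H^\sigma(I))$ with $1\le\sigma\le s$, then $g$ lies in the same space, whence $z\in C^1([0,\tau];H^{\min(\sigma+1,s)}(I))$. Finitely many iterations give $z\in C^1([0,\tau];H^s(I))$.
\end{proof}

\section{Control of the BBM equation}\label{sec:control}
\subsection{Exact controllability near a free trajectory}
The point of the next result is that the radius $\delta$ is the same for all initial states in a ball of $H^1(\T)$, and that no smallness in $H^s(\T)$ is required.

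\begin{proposition}\label{step}
Let $p,q\in H^s(\T)$ satisfy
\begin{equation}\label{D1}
\|p\|_{H^1}\le R,\qquad\|q-S(p)\|_{H^1}\le\delta.
\end{equation}
Then there exist $u\in C^1([0,\tau];H^s(\T))$ and $h\in C([0,\tau];H^{s-2}(\T))$ satisfying \eqref{A2} on $[0,\tau]$, with $u(0)=p$ and $u(\tau)=q$.
\end{proposition}

\begin{proof}
{\sc Step 1. Cut-off functions.}
After a translation in $x$, we may assume that $a(\pi)\ne0$. Choose $\ell\in(0,\pi)$ such that $a(x)\ne0$ for $\ell\le|x|\le\pi$, and then $b\in C^\infty(\T)$ such that $ab=1$ in a neighborhood of this closed arc.

Let $\chi\in C_0^\infty(\R)$ be the convolution of the indicator function of $[-\pi,\pi]$ with a nonnegative mollifier supported in $\{|x|<\pi-\ell\}$. Then
\begin{equation}\label{D2}
\chi\ge0,\qquad \chi=1\text{ on }(-\ell,\ell),\qquad
\operatorname{supp}\chi\subset(-2\pi,2\pi),\qquad\sum_{k\in\Z}\chi(\cdot+2k\pi)=1.
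\end{equation}
As $|c|\tau=4\pi$, the supports of the functions $\chi(\cdot+ct)$, $0\le t\le\tau$, lie in a fixed compact subset of $I$, and the support of $\chi(\cdot+c\tau)$ does not meet $J$. Choose $\eta\in C^\infty(\R)$ with $0\le\eta\le1$, $\eta=0$ on $J$, and $\eta=1$ on the support of $\chi(\cdot+c\tau)$.

\smallskip\noindent
{\sc Step 2. The trajectory.}
Let $v$ be the solution of \eqref{A1} with $v(0)=p$, and let $\varphi=q-S(p)$. By \eqref{B1}, \eqref{D1} and Proposition \ref{flow}, we have $|v|\le R$ and $|\varphi|\le\delta$. Let $z$ be given by Lemma \ref{goursat}, applied to the restrictions to $I$ of $v$ and of $z_\tau=\eta\varphi$. Set
\[
\zeta(x,t)=\chi(x+ct)z(x,t),\qquad
u(x,t)=v(x,t)+\sum_{k\in\Z}\zeta(x+2k\pi,t),
\]
where $\zeta$ is extended by $0$ for $x\notin I$. The function $\zeta$ belongs to $C^1([0,\tau];H^s(\R))$ and has compact support, so $u\in C^1([0,\tau];H^s(\T))$.

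Since $\chi$ is supported in $J$, \eqref{C2} gives $\zeta(\cdot,0)=0$. Thus $u(0)=p$. At the final time, $\zeta(x,\tau)=\chi(x+c\tau)\varphi(x)$. As $\varphi$ is periodic, the last identity in \eqref{D2} gives $u(\tau)=S(p)+\varphi=q$.

\smallskip\noindent
{\sc Step 3. The control.}
Let
\[
F=u_t-u_{txx}+[f(u)]_x\in C([0,\tau];H^{s-2}(\T)).
\]
If $|x+ct|<\ell$, then \eqref{D2} shows that $\chi(x+ct)=1$ and that $\chi(x+ct+2k\pi)=0$ for $k\ne0$. In this strip we therefore have $u=v+z$, and adding \eqref{C1} to the equation for $v$ gives $F=0$ there. It follows that $a(x+ct)b(x+ct)=1$ in a neighborhood of the support of $F(\cdot,t)$. Hence
\[
h(x,t)=b(x+ct)F(x,t)
\]
belongs to $C([0,\tau];H^{s-2}(\T))$ and satisfies $a(x+ct)h=F$, which is \eqref{A2}.
\end{proof}

\subsection{Global exact controllability}
\begin{proof}[Proof of Theorem \ref{main}]
Set $p_N=u_0$ and $q_N=u_T$. For $j=N,\dots,1$, define
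\[
p_{j-1}=\frac{j-1}{j}\,S(p_j),\qquad q_{j-1}=S^{-1}\Big(\frac{j-1}{j}\,q_j\Big).
\]
All these states belong to $H^s(\T)$. Since $S$ preserves the $H^1$ norm,
\[
\|p_j\|_{H^1}\le\frac{jR}{N},\qquad\|q_j\|_{H^1}\le\frac{jR}{N},\qquad 0\le j\le N.
\]
In particular $p_0=q_0=0$. For $1\le j\le N$, the differences
\[
p_{j-1}-S(p_j)=-\frac1jS(p_j),\qquad q_j-S(q_{j-1})=\frac1jq_j
\]
have $H^1$ norm at most $R/N\le\delta$. Thus every pair $(p,q)$ of consecutive terms of the sequence
\[
u_0=p_N,\ p_{N-1},\ \dots,\ p_1,\ 0,\ q_1,\ \dots,\ q_{N-1},\ q_N=u_T
\]
satisfies \eqref{D1}, and Proposition \ref{step} joins $p$ to $q$ in time $\tau$.

The coefficient $a(x+ct)$ is $\tau$-periodic in $t$, so these $2N$ trajectories and their controls can be concatenated on $[0,T]$. The resulting control $h$ is piecewise continuous with values in $H^{s-2}(\T)$, hence belongs to $L^2(0,T;H^{s-2}(\T))$. The resulting trajectory $u$ is continuous and piecewise $C^1$ with values in $H^s(\T)$. It therefore solves \eqref{A2}-\eqref{A3} on the whole interval $(0,T)$, and $u(T)=u_T$. Uniqueness was proved in Proposition \ref{flow}.
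\end{proof}

\begin{thebibliography}{99}
\bibitem{BBM} T. B. Benjamin, J. L. Bona, J. J. Mahony, {\em Model equations for long waves in nonlinear dispersive systems}, Philos. Trans. Roy. Soc. London Ser. A {\bf 272} (1972), 47--78.
\bibitem{CGN} R. de A. Capistrano-Filho, V. H. Gonzalez Martinez, A. C. do Nascimento, {\em Unique continuation for the periodic Benjamin-Bona-Mahony equation}, arXiv:2609.36204.
\bibitem{CS} F. W. Chaves-Silva, D. A. Souza, {\em On the controllability of some equations of Sobolev-Galpern type}, arXiv:1807.04695.
\bibitem{Cirina} M. Cirin\`a, {\em Boundary controllability of nonlinear hyperbolic systems}, SIAM J. Control {\bf 7} (1969), 198--212.
\bibitem{Colton} D. Colton, {\em Pseudoparabolic equations in one space variable}, J. Differential Equations {\bf 12} (1972), 559--565.
\bibitem{JQ} V. Jurdjevic, J. P. Quinn, {\em Controllability and stability}, J. Differential Equations {\bf 28} (1978), 381--389.
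\bibitem{Kondrashkov} A. V. Kondrashkov, {\em The Goursat problem for a pseudoparabolic equation} (Russian), Differ. Uravn. {\bf 20} (1984), no. 9, 1588--1596.
\bibitem{LR} T.-T. Li, B.-P. Rao, {\em Exact boundary controllability for quasi-linear hyperbolic systems}, SIAM J. Control Optim. {\bf 41} (2003), 1748--1755.
\bibitem{Littman} W. Littman, {\em Boundary control theory for hyperbolic and parabolic partial differential equations with constant coefficients}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 5} (1978), 567--580.
\bibitem{Micu} S. Micu, {\em On the controllability of the linearized Benjamin-Bona-Mahony equation}, SIAM J. Control Optim. {\bf 39} (2001), 1677--1696.
\bibitem{PZ} D. Pighin, E. Zuazua, {\em Controllability under positivity constraints of semilinear heat equations}, arXiv:1711.07678.
\bibitem{RZ} L. Rosier, B.-Y. Zhang, {\em Unique continuation property and control for the Benjamin-Bona-Mahony equation on the torus}, arXiv:1202.2667; published version in J. Differential Equations {\bf 254} (2013), 141--178.
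\bibitem{Roumegoux} D. Roum\'egoux, {\em A symplectic non-squeezing theorem for BBM equation}, Dyn. Partial Differ. Equ. {\bf 7} (2010), 289--305.
\end{thebibliography}

\end{document}
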